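\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Disp}{\mathit{Disp}}
\newcommand{\dis}{\mathit{dis}}

\begin{document}
\title{Near-Optimal Online Dispersion in Every Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em online dispersion} problem, points enter and leave a $k$-dimensional polytope $P$. Each must be placed on arrival, and the aim is to maximize the smallest distance that ever occurs between two points, or between a point and the boundary. Chen, Li and Li gave a polynomial-time algorithm for the segment whose competitive ratio is arbitrarily close to the optimum, $2\ln 2$. They placed the optimal ratio between $1.183$ and $1.591$ for the square, and between $\frac76$ and $2$ for arbitrary polytopes.

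We extend their optimality theorem from the segment to {\em every} polytope, convex or not. For fixed dimension, covering rate and $\epsilon>0$, we give a deterministic polynomial-time algorithm whose ratio on $P$ is at most $(1+\epsilon)\sigma^*(P)$. Here $\sigma^*(P)$ is the best ratio achievable on $P$ with unlimited computation.

We also prove new bounds on $\sigma^*(P)$. For the square it lies between $1.211$ and $1.386$, so the square is strictly easier than the segment. For the $k$-dimensional cube it is $1+O(\sqrt{(\log k)/k})$, where the second term is tight up to a factor $O(\sqrt{\log k})$. For arbitrary polytopes it is at most $1.9$ when $k=2$, at most $1.477$ when $k$ is large, and bounded away from $2$ uniformly in $k$.
\end{abstract}

\section{Introduction}

A planner who wants facilities to be far from one another, and from the border of a region, rarely knows how many will be needed. A placement that is ideal for ten facilities may leave no good site for the eleventh, and a facility that has been built cannot be moved. Chen, Li and Li~\cite{CLL} modelled this situation as the {\em online dispersion} problem. Points arrive and depart in a polytope $P$ at times chosen by an adversary. Under the {\em all-time worst-case} (ATWC) objective, an algorithm is judged by the smallest distance it ever creates.

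They solved the problem on a segment. In higher dimensions there is an additional obstacle: even the offline optimum is a packing problem whose solution is unknown. In this paper we show that a near-optimal online algorithm can nevertheless be constructed, and that it is strictly better than the earlier guarantees in every dimension $k\ge2$.

\subsection{Main Results}

Let $\sigma^*(P)$ be the infimum of the competitive ratios of deterministic online ATWC algorithms on $P$, with no restriction on running time. Our main result, Theorem~\ref{thm:main}, is a polynomial-time algorithm with ratio $(1+\epsilon)\sigma^*(P)$. It works in the same model as the $\frac{2}{1-\epsilon}$-competitive algorithm of~\cite{CLL}. For convex $P$ it also computes $\sigma^*(P)$ to any precision.

Every upper bound on $\sigma^*(P)$, even a non-constructive one, thus becomes a guarantee for this algorithm, up to the factor $1+\epsilon$. Table~\ref{tab:summary} lists the bounds we prove. Complete proofs are in the appendix.

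\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|l|}\hline
Bound on $\sigma^*(P)$ & Previous~\cite{CLL} & This paper & \\ \hline
Square, lower & $1.183$ & $1.211$ & Theorem~\ref{thm:lower}\\
Square, upper & $1.591$ & $1.386<2\ln2$ & Theorem~\ref{thm:square}\\ \hline
All polygons, upper & $2$ & $1.9$ & Theorem~\ref{thm:lazy}\\
All polytopes, $k\to\infty$, upper & $2$ & $\frac{8+2\sqrt7}{9}+o(1)$ & Theorem~\ref{thm:high}\\
All polytopes, all $k$, upper & $2$ & $2-c$ & Corollary~\ref{cor:uniform}\\ \hline
$k$-cube, upper & $2$ & $1+O(\sqrt{(\log k)/k})$ & Theorem~\ref{thm:cube}\\ \hline
\end{tabular}
\caption{The online ATWC problem. Here $c>0$ is an absolute constant.}
\label{tab:summary}
\end{table}

\paragraph{Discussion and future directions.}
Chen, Li and Li asked whether the lower bound $2\ln2$ persists in higher dimensions. Our results show that it fails for the square and for high-dimensional cubes. We do not know whether $\sigma^*(P)\le2\ln2$ for all $P$, and the constant $c$ from our proof is tiny. We have no closed form for the optimal ratio of the square. Finally, the running time in Theorem~\ref{thm:main} is quadratic in the number of points but, unlike the running times in~\cite{CLL}, it is not polynomial in $1/\epsilon$. The $1.386$-competitive algorithm is explicit and does not have this drawback.

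\subsection{Related Work}

\paragraph{Well-separated sequences.}
De Bruijn and Erd\H{o}s~\cite{BE} studied the smallest gap among the first $n$ terms of a sequence on a circle, and the constant $2\ln 2$ already appears in their work. Groemer~\cite{Gro} considered the question in higher dimensions. The factor $2$ for the greedy algorithm comes from farthest-point insertion~\cite{Gon,RRT}; see~\cite{PZ} for its use in nested designs. Our construction for the square develops an idea of~\cite{CLL}, which is to refine a non-uniform grid by adding centers and edge midpoints.

\paragraph{Packing without time.}
We divide space into cells as in the approximation scheme of Hochbaum and Maass~\cite{HM}. For the square we use Oler's inequality~\cite{Oler} and the optimal packings of at most $20$ circles~\cite{PWMG}. In high dimensions we use the observation, going back to Blichfeldt~\cite{Bli}, that a ball of radius below $1/\sqrt2$ holds a bounded number of points at mutual distance at least $1$.

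\paragraph{Online and incremental optimization.}
Schemes that approach an unknown optimal competitive ratio were introduced for scheduling by G\"unther, Maurer, Megow and Wiese~\cite{GMMW}. M\"omke~\cite{Mom} gave one for the $k$-server problem in a fixed finite metric, using periodic resets. Theorem~\ref{thm:main} is a scheme of this kind. A global reset is not available to us, because a single bad moment spoils the ATWC objective. For incremental $k$-center, Kozma~\cite{Koz} recently proved that the greedy factor $2$ is optimal even on a line. Corollary~\ref{cor:uniform} shows that dispersion in polytopes behaves differently.

\section{The Online Dispersion Problem}\label{sec:prelim}

A polytope $P\subset\mathbb R^k$ is compact and full-dimensional, but need not be convex. We scale it so that its minimum bounding cube is $[0,1]^k$. Its {\em covering rate} is then the edge length of the largest cube inside it. The {\em depth} of $z$ is $\dis(z,\partial P)$ if $z\in P$, and $0$ otherwise. Depth is a $1$-Lipschitz function. As in~\cite{CLL}, the bounding cube and the depth are given by oracles.

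A set is {\em $d$-separated} if its points have mutual distances at least $d$. It is {\em $d$-dispersed} if, in addition, they all have depth at least $d$. Let $d_{min}(Q)$ be the largest $d$ for which $Q$ is $d$-dispersed, and let $\Disp(n;P)=\max_{|Q|=n}d_{min}(Q)$. Let $N(d)$ be the largest size of a $d$-dispersed set. Thus $N(d)\ge n$ if and only if $\Disp(n;P)\ge d$.

An online algorithm locates each arriving point without knowing future events. Its value is the minimum, over time, of $d_{min}$ of the points present. If at most $m$ points are ever present together, and this number is attained, the offline optimum is $\Disp(m;P)$~\cite[Claim~2]{CLL}. The competitive ratio is the supremum, over all inputs, of the optimum divided by the algorithm's value. The first claim below is implicit in~\cite{CLL}.

\begin{claim}\label{clm:seq}
A sequence $p_1,p_2,\dots\in P$ yields an online algorithm with ratio at most
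$$\sup_n\frac{\Disp(n;P)}{d_{min}(\{p_1,\dots,p_n\})},$$
and $\sigma^*(P)$ is the infimum of this quantity over all sequences of distinct points.
\end{claim}

We often discretize distances. Given $\lambda>1$, we write $\delta_t=\lambda^{-t}$ and $N_t=N(\delta_t)$ for $t\in\mathbb Z$, and call $t$ a {\em level}. Note that $N_t=0$ for $t\le0$.

\begin{claim}\label{clm:levels}
Let $\beta>0$, and let $\ell\ge0$ be an integer. Suppose $\emptyset=Q_0\subseteq Q_1\subseteq\cdots$, where $Q_t$ is $\beta\delta_t$-dispersed and $|Q_t|\ge N_{t-\ell}$. Listing the points level by level gives ratio at most $\lambda^{\ell+1}/\beta$.
\end{claim}

\section{A Near-Optimal Polynomial-Time Online Algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
For any $k\ge1$ and $\gamma,\epsilon>0$, there is a deterministic online ATWC algorithm that is $(1+\epsilon)\sigma^*(P)$-competitive on every $k$-dimensional polytope $P$ with covering rate at least $\gamma$. It creates its first $m$ positions with at most $f(k,\gamma,\epsilon)\,m^2$ arithmetic operations and oracle calls, for a computable function $f$.

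If $P$ is convex, then $\sigma^*(P)$ can be computed within a factor $1+\epsilon$ with $f(k,\gamma,\epsilon)$ operations and oracle calls.
\end{theorem}

\begin{proof}[Proof ideas]
On a window of boundedly many levels, a near-optimal nested family can be found by exhaustive search in small cells. The difficulty is that the families found for successive windows are unrelated, while the algorithm must be competitive at every level.

We pass from one family to the next gradually. The cells are divided into many classes, each holding a fair share of both families. One class at a time stops receiving points. It waits until its old points are negligible at the current scale, and then follows the new family. At every level this loses only a small fraction of the points. The inscribed cube lets us exchange that loss for a small loss in distance.
\end{proof}

\section{The 2-Dimensional Online ATWC Problem}\label{sec:2d}

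\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
Every polygon $P$, and in particular the square, has $\sigma^*(P)>1.211$.
\end{theorem}

\begin{proof}[Proof ideas]
Consider the integral over $P$ of $\ln(1/\dis(z,\{p_1,\dots,p_n\}))$. It grows at most logarithmically in $n$. Each insertion raises it by a constant times the square of the current minimum distance. We estimate this constant using the fact that a new point has at most six close neighbors.
\end{proof}

\subsection{An Explicit Online Algorithm}

For convenience, scale the square to $[0,1386]^2$. Draw an $8\times8$ grid with the following consecutive gaps:
$$\begin{array}{c|cccccccc}
x&200&186&180&171&160&155&146&188\\
y&206.2&185&179&171&163&150&139&192.8
\end{array}$$
For $w=1,2,4,\dots$, divide every gap into $w$ equal parts. Let $V_w$ be the set of $(8w-1)^2$ interior vertices of the resulting grid. For $139\le\tau\le269.2$, put $r=\tau/(2w)$, and let $S_w(\tau)\subseteq V_{2w}$ consist of
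\begin{itemize}
\item all of $V_w$;
\item the center of each rectangle of this grid, provided that half its diagonal and the depth of the center are both at least $r$;
\item each edge midpoint in $V_{2w}$ whose four adjacent gaps in the grid of $V_{2w}$ are at least $r$.
\end{itemize}
The set $S_w(\tau)$ grows as $\tau$ decreases, and $S_w(139)=V_{2w}$. The algorithm first creates $V_1$, in the order given in Appendix~\ref{app:square}. Then, for $w=1,2,4,\dots$, it creates the points of $V_{2w}\setminus V_w$ in the order in which they enter $S_w(\tau)$.

\begin{theorem}\label{thm:square}
This algorithm runs in polynomial time and is $1.386$-competitive in a square.
\end{theorem}

\section{The General $k$-Dimensional Online ATWC Problem}\label{sec:kd}

\subsection{Arbitrary Polytopes}

Our first bound comes from a rule opposite to the greedy one. Each new point goes as {\em close} to an earlier point, or to the boundary, as the target ratio allows.

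\begin{theorem}\label{thm:lazy}
For every $k$ there is $\sigma_k<2$ such that $\sigma^*(P)\le\sigma_k$ for all $k$-dimensional polytopes $P$. One may take $\sigma_2=1.9$.
\end{theorem}

That argument weakens as $k$ grows. In high dimensions we exploit the boundary condition instead: every point of an optimal solution is surrounded by a ball in which it can be moved.

\begin{theorem}\label{thm:high}
For every $\epsilon>0$ there is $k_0$ such that all polytopes of dimension $k\ge k_0$ satisfy
$\sigma^*(P)\le\frac{8+2\sqrt7}{9}+\epsilon$. Here $\frac{8+2\sqrt7}{9}=1.4768\ldots$.
\end{theorem}

\begin{proof}[Proof ideas]
From optimal solutions at distance $d$ we select centers that are $d/2$ apart. We move each by about $(1-\beta)d$ in a random direction. The moves are nearly orthogonal, so the distances exceed $\beta d$ as long as $\beta^2<\frac14+2(1-\beta)^2$. The local lemma makes this hold for all pairs at once, provided that only boundedly many levels interact. We ensure this by treating the points that lie deep inside $P$ separately.
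\end{proof}

Applying Theorem~\ref{thm:lazy} to the finitely many remaining dimensions gives the following.

\begin{corollary}\label{cor:uniform}
There is an absolute constant $c>0$ such that $\sigma^*(P)\le2-c$ for every polytope $P$ of every dimension.
\end{corollary}

\subsection{Cubes}

In cubes, the cost of being online vanishes as the dimension grows. The lower bound below is from~\cite{CLL}.

\begin{theorem}\label{thm:cube}
$\displaystyle 1+\frac1{4\sqrt k+2}\le\sigma^*([0,1]^k)\le1+O\Big(\sqrt{\frac{\log k}{k}}\Big)$ for $k\ge2$.
\end{theorem}

\begin{proof}[Proof ideas]
A slight shrinking of an optimal solution leaves room to translate it a long way along a diagonal. Nearby levels use orthogonal diagonals. By concentration of measure, most of their points then do not interfere with each other.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Claim~\ref{clm:seq}]
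Put each arriving point at the first vacant $p_i$. If at most $m$ points are present together, only $p_1,\dots,p_m$ are used. Conversely, give an algorithm one arrival at each integer time, and let $p_1,p_2,\dots$ be its answers. The adversary may stop after any $n$ arrivals, so the algorithm's ratio is at least the stated supremum.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:levels}]
Given $n\ge1$, let $t$ be least with $|Q_t|\ge n$. The first $n$ points are $\beta\delta_t$-dispersed. Also $N_{t-1-\ell}\le|Q_{t-1}|<n$, so $\Disp(n;P)<\lambda^{\ell+1}\delta_t$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}

Fix a rational $\lambda\in(1,1.05]$ with $\lambda^8\le1+\epsilon$, and put $v_t=\delta_t^{-k}$. The letter $C$ denotes constants depending only on $k$. By volume, $N_t\le Cv_t$.

We choose a constant $\eta>0$, then large integers $H,L,G$ and $T=LG$, and finally a large integer $t_0$. All are computable from $k,\gamma,\lambda$, and the $O(\cdot)$ notation hides them. A quantity is {\em bounded} if it has a bound in terms of the constants chosen before $t_0$.

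A {\em window} is an interval $I$ of integers. A {\em plan} on $I$ is an increasing family $(A_t)_{t\in I}$ in which $A_t$ is $\delta_t$-dispersed. It has {\em lag} $\ell$ if $|A_t|\ge N_{t-\ell}$ for all $t\in I$. Let
$$\ell^*=\lfloor\log_\lambda\sigma^*(P)\rfloor+1 .$$
The algorithm does not know $\ell^*$. By Claim~\ref{clm:seq}, some sequence has ratio at most $\lambda^{\ell^*}$. Its prefixes of lengths $N_{t-\ell^*}$ form a plan on $\mathbb Z$ with lag $\ell^*$. Since $\sigma^*(P)\le2$~\cite{CLL}, we have $\lambda^{\ell^*+10}\le2\lambda^{11}<4$.

\subsection{Exchanging Points for Distance}

\begin{lemma}\label{lem:surplus}
There is $\eta=\eta(k,\gamma,\lambda)>0$ such that, if $t_0$ is large, then
$$N_{t-\ell}-\eta v_t\ge N_{t-\ell-1}\qquad\text{for all } t\ge t_0 \text{ and } 0\le\ell\le\ell^*+9 .$$
\end{lemma}

\begin{proof}
Take the origin at the center of a ball of radius $\gamma/2$ inside $P$. Put $R=\gamma/4$, $r=R(1-1/\lambda)$ and $s=t-\ell-1$. Then $\delta_s\le4\delta_t\le r/2$ when $t_0$ is large.

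Take a $\delta_s$-dispersed set of size $N_s$. Move each of its points $x$ with $|x|<R$ radially to norm $r+|x|/\lambda$, using any direction if $x=0$. This move is undone by the radial map that sends norm $u\le R$ to $\max\{0,\lambda(u-r)\}$ and fixes all other points. That map is $\lambda$-Lipschitz, so the new set is $\delta_{s+1}$-separated. The moved points have depth at least $\gamma/4$.

The open ball of radius $r$ is now empty. Add a grid of spacing $\delta_s$ in a cube inscribed in the ball of radius $r/2$. This gives $N_{s+1}\ge N_s+(r/\sqrt k)^kv_s$. Since $v_s\ge4^{-k}v_t$, we may take $\eta=(r/4k)^k$.
\end{proof}

\subsection{Solving One Window}

For a level $a$ with $H\delta_a\le1$, cover $[0,1]^k$ by a grid of cubes of side $H\delta_a$, called {\em $a$-cells}. There are at most $(2/H)^kv_a$ of them. The {\em core} of a cell consists of its points at distance at least $\delta_a$ from its boundary. For $t\ge a$,
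\begin{equation}\label{eq:core}
\text{a $\delta_t$-dispersed set has at most $Cv_t/H$ points outside the cores.}
\end{equation}
Indeed, the open balls of radius $\delta_t/2$ about such points are disjoint. They lie in the part of $[0,1]^k$ within $2\delta_a$ of a grid hyperplane, which has volume at most $C/H$.

\begin{lemma}\label{lem:window}
Let $I=[a,b]$ with $a\ge0$. Suppose that either $b\le t_0+T$, or $a\ge t_0$ and $b-a\le2T$. With $O(v_b)$ operations one can compute an integer $\ell\le\ell^*+4$ and a plan on $I$ with lag $\ell$.
\end{lemma}

\begin{proof}
We first compute a list of $O(1)$ plans on $I$ with the following property. For each plan $B$ on $[a-1,b-1]$, some listed plan $A$ satisfies
\begin{equation}\label{eq:list}
|A_t|\ge|B_{t-1}|-\eta v_t\qquad(t\in I),
\end{equation}
where the term $\eta v_t$ is absent if $b\le t_0+T$.

Round the points of $B$ to the cubic lattice of spacing $(\delta_{b-1}-\delta_b)/k$. Each point moves by at most $(\delta_{b-1}-\delta_b)/2$, so $B_{t-1}$ becomes a $\delta_t$-dispersed set of the same size. If $b\le t_0+T$, there are $O(1)$ lattice points in $[0,1]^k$, and we list all plans made of them.

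Otherwise, discard the points outside the cores of the $a$-cells. By~\eqref{eq:core}, this loses at most $\eta v_t/2$ points when $H$ is large. Plans in different cores can be combined freely, since the cores are $2\delta_a$ apart. Each core contains a bounded number of lattice points, so we can enumerate its lattice plans.

The {\em profile} of a plan in a core is its vector of sizes, indexed by $I$. The {\em type} of a cell is the set of profiles available in its core. There are boundedly many profiles and types. For each pair of a type and a profile, count the cells of that type in which the rounded plan has that profile. Round this count down to a multiple of $\lceil\theta v_a\rceil$, leaving the surplus cells empty. For a small enough constant $\theta>0$, this loses at most $\eta v_a/2\le \eta v_t/2$ points. There are $O(1)$ possible tables of rounded counts. Listing one plan for each realizable table gives~\eqref{eq:list}.

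For $t\ge1$, let $\widetilde N_t$ be the largest size in the list for the window $\{t\}$. Put $\widetilde N_t=0$ for $t\le0$. By~\eqref{eq:list} and Lemma~\ref{lem:surplus},
$$N_{t-2}\le\widetilde N_t\le N_t.$$
Find the least $j\ge0$ such that some plan in the list for $I$ has $|A_t|\ge\widetilde N_{t-j}$ for all $t\in I$. Return that plan and $\ell=j+2$. It has lag $\ell$. Apply~\eqref{eq:list} and Lemma~\ref{lem:surplus} to a plan $B$ with lag $\ell^*$. This gives a listed plan with $|A_t|\ge N_{t-\ell^*-2}$, so $j\le\ell^*+2$. The total work is $O(\sum_{0\le t\le b}v_t)=O(v_b)$.
\end{proof}

\subsection{Joining the Windows}

Put $a_i=t_0+iT$. Let $I_0=[0,a_1]$, and let $I_i=[a_{i-1},a_{i+1}]$ for $i\ge1$.

\begin{lemma}\label{lem:glue}
Let $0\le\ell\le\ell^*+9$, and let $A^i$ be a plan on $I_i$ with lag $\ell$, for every $i\ge0$. Then there is a plan $(Q_t)_{t\ge0}$ with lag $\ell+1$. The set $Q_t$ can be computed with $O(v_t^2)$ operations from the plans whose windows begin at or before $t$.
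\end{lemma}

\begin{proof}
We first define candidate sets $Z_t$. For $t<t_0$, let $Z_t=A^0_t$.

Now consider the levels $a_i\le t<a_{i+1}$. For each $a_i$-cell, record how many points of $A^i_t$ and of $A^{i+1}_t$ lie in its core, for all these $t$. Both the entries and the number of possible records are bounded. Among the cells with the same record, assign the colors $1,\dots,L$ cyclically. For each of the $2T$ sets, every color then receives a $1/L$ share of the points in cores, up to a bounded additive error.

Divide these $T$ levels into $L$ consecutive {\em phases} of length $G$. For $t$ in phase $j$, let $Z_t$ consist of the points of $A^{i+1}_t$ in cores of color less than $j$, and the points of $A^i_t$ in cores of color greater than $j$. Color $j$ contributes nothing. For some bounded $K$, \eqref{eq:core} gives
\begin{equation}\label{eq:cand}
|Z_t|\ge N_{t-\ell}-Cv_t/L-Cv_t/H-K .
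\end{equation}

We claim that $Z_s\cup Z_t$ is $\delta_t$-dispersed whenever $t-G\le s\le t$. Suppose first that $s$ and $t$ lie in the same interval $[a_i,a_{i+1})$. Their phases differ by at most one, so within each core the two sets draw on a single plan. Different cores are more than $\delta_t$ apart, and the claim follows. Suppose next that $s<a_i\le t$. Then $t$ is in a first phase, and $s$ is in a last phase or below $t_0$. Both sets are therefore contained in $A^i_t$. The case $t<t_0$ is clear.

Set $Q_t=\emptyset$ for $t\le0$, and for $t\ge1$ set
$$Q_t=Q_{t-1}\cup\{z\in Z_t:\dis(z,Q_{t-1})\ge\delta_t\}.$$
This is a plan, and $Q_t=A^0_t$ for $0\le t<t_0$. Any $z\in Z_t\setminus Q_t$ has a point $q\in Q_{t-1}$ with $0<\dis(z,q)<\delta_t$. By the claim, $q\in Q_{t-G}$. By volume, each $q$ is within $\delta_t$ of at most $3^k$ points of $Z_t$. Thus
$$|Z_t\setminus Q_t|\le3^kN_{t-G}\le C\lambda^{-kG}v_t.$$
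Combine this with~\eqref{eq:cand}, taking $H,L,G$ and then $t_0$ large. For $t\ge t_0$ we get $|Q_t|\ge N_{t-\ell}-\eta v_t$, which is at least $N_{t-\ell-1}$ by Lemma~\ref{lem:surplus}. Comparing all pairs at each level takes $O(v_t^2)$ operations in total.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:window} to the windows $I_i$ as they are needed, and join the results by Lemma~\ref{lem:glue}. The resulting plan has lag $\ell^*+5$. By Claims~\ref{clm:seq} and~\ref{clm:levels}, its competitive ratio is at most
$$\lambda^{\ell^*+6}\le\lambda^7\sigma^*(P)\le(1+\epsilon)\sigma^*(P).$$
Lemma~\ref{lem:surplus} gives $|Q_t|\ge\eta v_t$ for $t\ge t_0$. So $m$ positions are available at a level with $v_t=O(m)$, after $O(m^2)$ operations. All coordinates are rationals with $O(\log (m+1))$ bits.

Now let $P$ be convex. Let $\ell\le\ell^*+4$ be the larger of the two lags computed for $I_0$ and $I_1$. We show that every $I_i$ has a plan with lag $\ell+1$. Lemma~\ref{lem:glue} and Claim~\ref{clm:levels} then give
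$$\lambda^{\ell-5}\le\sigma^*(P)\le\lambda^{\ell+3},$$
which proves the last assertion of the theorem.

Below, $o(1)$ refers to $t_0\to\infty$ and is uniform in $P$. By convexity, the $a$-cells meeting $\partial P$ have total volume at most $CH\delta_a$. Take a plan on a window of length at most $2T$ starting at $a$, and another level $a'$, with $a,a'\ge t_0-\ell$. Keep only the points in cores of cells contained in $P$. Fill the $a'$-cells contained in $P$ with scaled copies of these cores, using the profiles in the same proportions up to rounding. The result is a plan on the window translated to start at $a'$. Each normalized size $|A_t|/v_t$ has dropped by at most $C/H+o(1)$.

For windows of one level, this shows that $|N_s/v_s-N_{s'}/v_{s'}|\le C/H+o(1)$ whenever $s,s'\ge t_0-\ell$. So the plan on $I_1$, transferred to $I_i$, has at least $N_{t-\ell}-(2C/H+o(1))v_t$ points at each level $t\in I_i$. For large $H$ and $t_0$, it has lag $\ell+1$ by Lemma~\ref{lem:surplus}. \qed

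\section{Proofs for Section~\ref{sec:2d}}

\subsection{Proof for Theorem~\ref{thm:lower}}

Take a sequence with ratio $\sigma$. Let $Q_n$ be its first $n$ points, let $r_n=d_{min}(Q_n)$, and let $|P|$ be the area of $P$. The hexagonal lattice shows that $\Disp(n;P)^2\ge(1-o(1))\frac{2|P|}{\sqrt3\,n}$. Hence
\begin{equation}\label{eq:hex}
r_n^2\ge(1-o(1))\frac{2|P|}{\sqrt3\,\sigma^2n}.
\end{equation}
Define $\Phi_n=\int_P\ln(1/\dis(z,Q_n))\,dz$. The set where $\dis(z,Q_n)<e^{-u}/\sqrt n$ has area at most $\pi e^{-2u}$. Integrating over $u\ge0$ gives
\begin{equation}\label{eq:pot}
\Phi_n\le\tfrac12|P|\ln n+\tfrac\pi2 .
\end{equation}

To bound $\Phi_n-\Phi_{n-1}$ from below, rescale so that $p_n=0$ and $r_n=1$. The unit disk lies in $P$. Call $q\in Q_{n-1}$ {\em close} if $|q|\le1.12$. The angle between two close points has cosine at most $1-\frac1{2\cdot1.12^2}<\cos\frac{2\pi}7$. So there are at most six close points.

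Let $|z|=r\le\frac12$. Let $\varphi$ be the minimum of $\pi/6$ and the angles between $z$ and the close points, and put $Y=2-2\cos\varphi$. Then
$$\dis(z,Q_{n-1})^2\ge(1-r)^2+rY.$$
For close points this follows from the law of cosines. For the others it follows from $(1.12-r)^2\ge1+r^2-\sqrt3\,r$, which holds for $r\le\frac12$.

When the direction of $z$ is uniformly random, $\Pr[\varphi\le x]\le6x/\pi$ for $x<\pi/6$. For a lower bound we may therefore take $\varphi$ uniform on $[0,\pi/6]$. Then $\mathbb EY=2-6/\pi$ and $\mathbb EY^2=6-(24-3\sqrt3)/\pi$. The integrand of $\Phi_n$ does not decrease anywhere. Using $\ln(1+x)\ge x-x^2/2$, we obtain
\begin{align*}
\frac{\Phi_n-\Phi_{n-1}}{r_n^2}
&\ge\int_0^{1/2}\Big(2\pi r\ln\frac{1-r}r+\pi r\,\mathbb E\ln\Big(1+\frac{rY}{(1-r)^2}\Big)\Big)dr\\
&\ge\frac\pi2(2\ln2-1)+\pi\Big(\frac32-2\ln2\Big)\mathbb EY-\frac\pi2\Big(\frac56-\ln2\Big)\mathbb EY^2>0.6357 .
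\end{align*}
Sum over $n$ and compare with~\eqref{eq:hex} and~\eqref{eq:pot}. This gives $\sigma^2\ge4\cdot0.6357/\sqrt3>1.468$, so $\sigma>1.2116$. \qed

\subsection{Proof for Theorem~\ref{thm:square}}\label{app:square}

The order within each round is found by sorting rational numbers (the squared thresholds), so the running time is polynomial.

Write $D(n)=1000\,\Disp(n;[0,1]^2)$. We must show that the first $n$ positions are $D(n)$-dispersed in $[0,1386]^2$. Call a step from a set of size $m$ to an $r$-dispersed superset {\em safe} if $r\ge D(m+1)$. Since $D$ is non-increasing, it suffices to divide the sequence into safe steps.

Oler's inequality~\cite{Oler} states that a $1$-separated subset of a compact convex planar set with area $a$ and perimeter $p$ has at most $\frac2{\sqrt3}a+\frac p2+1$ points. A $d$-dispersed subset of the unit square lies in a square of side $1-2d$. Define
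$$\Psi(y)=\tfrac2{\sqrt3}(y-2)^2+2(y-2),$$
which is increasing for $y\ge2$. Then $m\le\Psi(1000/D(m+1))$. Hence, for $r\le500$,
\begin{equation}\label{eq:safe}
\text{a step is safe whenever } m\ge\Psi(1000/r).
\end{equation}
In all the tables below, values of $D$, $\Psi$ and $2\kappa^2/\sqrt3$ are rounded up.

\paragraph{The first 49 positions.}
Let $(i,j)$ be the vertex of $V_1$ that comes after $i$ gaps in the $x$-direction and $j$ gaps in the $y$-direction. The first ten steps are as follows. The last column uses the optimal packings in~\cite{PWMG}. If $\mu$ is the largest possible separation of $n$ points in the unit square, then $D(n)=1000\mu/(1+2\mu)$.
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
Positions added & Previous size $m$ & $r$ & $D(m+1)$\\ \hline
$(4,4)$&0&644&500\\
$(2,2)$&1&386&369.4\\
$(2,4),(4,2)$&2&350&337.2\\
the rest of $\{2,4,6\}^2$&4&313&292.9\\
$(3,3),(5,3)$&9&230&228.7\\
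$(3,5)$&11&227&218.8\\
$(5,5)$&12&215&211.4\\
$(3,1),(5,1)$&13&206&205.6\\
$(1,1),(1,3),(1,5)$&15&200&200\\
the rest of $\{1,3,5,7\}^2$&18&188&183.4\\ \hline
\end{tabular}
\end{center}
There are now $25$ positions. For each $r$ below, add the remaining vertices whose four adjacent gaps are at least $r$. These steps are safe by~\eqref{eq:safe}, and the last one completes $V_1$.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$r$&171&163&160&155&150&146&139\\ \hline
Previous size&25&29&31&33&35&37&42\\
$\Psi(1000/r)$&24.8&28.1&29.4&31.8&34.5&36.9&41.6\\ \hline
\end{tabular}
\end{center}

\paragraph{A criterion for all rounds.}
The set $S_w(\tau)$ is $r$-dispersed for $r=\tau/(2w)$. Indeed, two vertices of $V_w$, or two centers, are at distance at least $139/w>r$, and the vertices have depth at least $188/w$. The vertices of $V_w$ nearest to a center are the corners of its rectangle. An included edge midpoint is at distance at least $r$ from the boundary and from every other point of $V_{2w}$.

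For fixed $\tau$, the size of $S_w(\tau)$ is a polynomial $F(w)=Aw^2-Bw+E$, described below. So is the size of $V_w$. In all cases $E\ge1$. Consider a step from such a set to $S_w(\tau')$, and put $\kappa=2000/\tau'$. By~\eqref{eq:safe}, it is safe if $\Delta(w)=F(w)-\Psi(\kappa w)$ is non-negative. The constant term of $\Psi$ is $e_0=8/\sqrt3-4=0.618\ldots$, and
$$\frac{\Delta(w)}w-\Delta(1)=(w-1)\Big(A-\frac{2\kappa^2}{\sqrt3}-\frac{E-e_0}w\Big).$$
So the step is safe for every integer $w\ge1$ provided that
\begin{equation}\label{eq:crit}
F(1)\ge\Psi(\kappa)\qquad\text{and}\qquad A\ge\frac{2\kappa^2}{\sqrt3}+\frac{E-e_0}2 .
\end{equation}

\paragraph{The steps down to $\tau=206.2$.}
Call the $64$ rectangles of the original grid {\em blocks}. There are $36$ inner blocks, $24$ side blocks and $4$ corner blocks. For $\tau>206.2$, the set $S_w(\tau)$ contains no edge midpoint and no center of a rectangle touching the boundary. A block with diagonal at least $\tau$ contributes $w^2$, $w(w-1)$ or $(w-1)^2$ centers, according to its kind, and the other blocks contribute none. All corner blocks have diagonal above $269.2$. Thus $E=5$, the coefficient $A$ is $64$ plus the number of contributing blocks, and $F(1)$ is $49$ plus the number of contributing inner blocks. The squared diagonals of the inner blocks are:
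\begin{center}\small
\begin{tabular}{c|cccccc}
&185&179&171&163&150&139\\ \hline
186&68821&66637&63837&61165&57096&53917\\
180&66625&64441&61641&58969&54900&51721\\
171&63466&61282&58482&55810&51741&48562\\
160&59825&57641&54841&52169&48100&44921\\
155&58250&56066&53266&50594&46525&43346\\
146&55541&53357&50557&47885&43816&40637
\end{tabular}
\end{center}
Starting from $V_w$, we pass through the following thresholds $\tau'$. In each column, $F(1)$ belongs to the set {\em before} the step.
\begin{center}\small
\begin{tabular}{|c|cccccccc|}\hline
$\tau'$&269.2&262&258&253.5&251.5&247.5&244&240\\
$F(1)$&49&49&50&52&53&55&57&59\\
$\Psi(\kappa)$&44.90&47.92&49.71&51.84&52.82&54.86&56.74&58.99\\ \hline
$\tau'$&234&224.5&215&211&209&208&206.2&\\
$F(1)$&63&69&77&81&82&83&84&\\
$\Psi(\kappa)$&62.59&68.94&76.18&79.55&81.30&82.20&83.85&\\ \hline
\end{tabular}
\end{center}
This verifies the first condition in~\eqref{eq:crit}. We now check the second. The first step has $A=64$, $E=1$ and $2\kappa^2/\sqrt3<63.74$. The second step has $A=71$, $E=5$ and $2\kappa^2/\sqrt3<67.3$. Nine side blocks have diagonal at least $262$, so all the later steps have $A\ge F(1)+28$. They also have $\kappa<9.7$, so
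$$2\kappa^2/\sqrt3=\Psi(\kappa)+(8/\sqrt3-2)\kappa-e_0\le F(1)+24.8 .$$
Since $(5-e_0)/2<2.2$, the second condition holds for these steps too.

\paragraph{The remaining steps.}
Counting vertices, centers and edge midpoints gives
\begin{align*}
|S_w(206.2)|&=(8w-1)^2+(8w-2)(8w-1)-w^2,\\
|S_w(200)|&=2(8w-1)^2+2w(w-1),\\
|S_w(192.8)|&=(8w-1)^2+8w(8w-1)+4w(w-1).
\end{align*}
For $\tau\le188$, let $a$ and $b$ be the numbers of original $x$-gaps and $y$-gaps that are at least $\tau$. In each direction these gaps form two runs, one at each end, unless all eight qualify. Hence
$$|S_w(\tau)|=(8w-1)^2+64w^2+aw(bw-2)+bw(aw-2),$$
where $aw-2$ is replaced by $8w-1$ if $a=8$, and likewise for $b$. In the next table, $F(1)$ and $A$ again belong to the set before the step. We have $E=3$ in the first row, $E=2$ in the second, and $E=1$ in the others.
\begin{center}\small
\begin{tabular}{|c|cc|cc|}\hline
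$\tau'$&$F(1)$&$\Psi(\kappa)$&$A$&$2\kappa^2/\sqrt3$\\ \hline
200&90&89.91&127&115.5\\
192.8&98&97.71&130&124.3\\
188&105&103.45&132&130.7\\
185&113&107.27&136&135.0\\
179&119&115.52&146&144.2\\
171&129&127.95&160&158.0\\
163&143&142.33&178&173.9\\
160&151&148.31&188&180.5\\
155&161&159.08&200&192.3\\
150&171&170.99&212&205.3\\
146&183&181.43&226&216.7\\
139&202&201.995&240&239.1\\ \hline
\end{tabular}
\end{center}
Every row satisfies~\eqref{eq:crit}. The last step reaches $S_w(139)=V_{2w}$, where the next round begins. So all steps are safe. \qed

\section{Proofs for Section~\ref{sec:kd}}

\subsection{Proof for Theorem~\ref{thm:lazy}}

Fix $\sigma\in(1,2]$ and put $r_n=\Disp(n;P)/\sigma$. Choose $p_n\in P$ at distance exactly $r_n$ from $\partial P\cup\{p_1,\dots,p_{n-1}\}$, and let $q_n$ be a point of that set attaining the distance. If this is always possible, the sequence has ratio at most $\sigma$.

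Suppose it first fails at step $n$, and put $r=r_n$. By continuity, no point of $P$ is at distance $r$ or more from that set. So the open balls $B(p_j,r)$ with $j<n$ cover the set $P_r$ of points of depth at least $r$. Let $V$ be the volume of $P_r$ divided by the volume of a ball of radius $r$. We have $V>0$ because $\sigma>1$.

Assign each $z\in P_r$ to the least $j$ with $z\in B(p_j,r)$. Then $z\notin B(q_j,r)$, since $q_j$ is an earlier position or a boundary point. The fraction of a unit ball lying outside its translate by distance $s$ is $\int_0^{\min\{s,2\}}\omega_k$, where $\omega_k(s)$ is the probability density on $[0,2]$ proportional to $(1-s^2/4)^{(k-1)/2}$. Therefore
$$V\le\int_0^2\omega_k(s)\,|\{j<n:r_j\ge sr\}|\,ds .$$

Let $g(y)=\min\{y-1,y/2\}$. If $j<n$ and $r_j\ge sr$, then $\Disp(j;P)\ge yr$ for $y=\sigma\max\{s,1\}$. So $P_r$ contains $j$ disjoint open balls of radius $g(y)r$, which gives $j\le Vg(y)^{-k}$. Failure therefore implies
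$$1\le J_k(\sigma):=\int_0^2\omega_k(s)\,g(\sigma\max\{s,1\})^{-k}\,ds .$$
But $J_k$ is continuous, and $J_k(2)=\int_0^2\omega_k(s)\max\{s,1\}^{-k}ds<1$. So the construction succeeds for some $\sigma_k<2$ that depends only on $k$.

For $k=2$ we have $\omega_2(s)=\frac2\pi\sqrt{1-s^2/4}$. When $\sigma=1.9$, the value of $g$ is at least $0.9$ for $s\le\frac{20}{19}$, and equals $0.95s$ for larger $s$. With $\theta=\arcsin\frac{10}{19}$,
$$J_2(1.9)\le\frac{2(\theta+\sin\theta\cos\theta)}{0.81\,\pi}+\frac{\cot\theta+\theta-\pi/2}{0.9025\,\pi}<0.7874+0.2113<1 .$$
Thus $\sigma_2=1.9$ works. \qed

\subsection{Proof for Theorem~\ref{thm:high}}

If a ball of radius $0.7$ contains a $1$-separated set $\{x_1,\dots,x_M\}$, then
$$M(M-1)\le\sum_{i,j}|x_i-x_j|^2\le2M^2\cdot0.49,$$
so $M\le50$. In other words, the balls of radius $0.7$ about a $1$-separated set cover each point at most $50$ times. Comparing volumes, we get that
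\begin{equation}\label{eq:count}
\text{a ball of radius $R$ contains at most $50(1+R/0.7)^k$ points of a $1$-separated set.}
\end{equation}

\begin{lemma}\label{lem:gauss}
Fix $0<s_0\le s_1$ and $0<\beta<0.7$ with $\beta^2<\frac14+s_0^2$. There is $c>0$ such that the following holds for all large $k$. Let $Y\subset\mathbb R^k$ be $1$-separated, with $|y|\ge\frac12$ for all $y\in Y$. Let $W$ be a centered Gaussian vector with covariance $s^2I/k$, where $s\in[s_0,s_1]$. Then
$$\sum_{y\in Y}\Pr[|y+W|\le\beta]\le50e^{-ck}.$$
\end{lemma}

\begin{proof}
Fix $r\in(\beta,0.7)$ with $r^2<\frac14+s_0^2$, and put $F_y(u)=\Pr[|y+W|\le u]$. For each value of $W$, at most $50$ points $y$ satisfy $|y+W|\le r$. Hence $\sum_yF_y(r)\le50$.

Let $\mu$ be the median of $|y+W|$. By Gaussian concentration~\cite{Led}, this variable deviates from $\mu$ by at least $u$ in a given direction with probability at most $\frac12e^{-ku^2/(2s^2)}$. Its second moment is $|y|^2+s^2$. So $\mu\ge\sqrt{1/4+s_0^2}-O(k^{-1/2})\ge r+c_1$ for large $k$, where $c_1>0$ does not depend on $y$ or $s$.

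Marginals of log-concave functions are log-concave~\cite{Pre}, and the set $\{(w,u):|y+w|\le u\}$ is convex. So $\ln F_y$ is concave, and
$$\frac{\ln F_y(r)-\ln F_y(\beta)}{r-\beta}\ge\frac{\ln F_y(\mu)-\ln F_y(r)}{\mu-r}\ge\frac{k(\mu-r)}{2s^2}\ge\frac{kc_1}{2s_1^2}.$$
Thus $F_y(\beta)\le e^{-ck}F_y(r)$. Summing over $y$ proves the lemma.
\end{proof}

Fix $\lambda>1$ and $0<\beta<2-\sqrt7/2=0.6771\ldots$. Then $\beta^2<\frac14+2(1-\beta)^2$, so we can fix $0<\alpha<1-\beta$ with $\beta^2<\frac14+2\alpha^2$. Below, $k$ is large, and all implied constants depend only on $\lambda,\beta,\alpha$. We construct sets as in Claim~\ref{clm:levels} with $\ell=0$. This proves the theorem, since $1/(2-\sqrt7/2)=(8+2\sqrt7)/9$.

Let $X_t$ be a $\delta_t$-dispersed set of size $N_t$. Call a point of $X_t$ {\em deep} if its depth is at least $202\delta_t$, and {\em shallow} otherwise. Each position we create has a level. Positions of levels $i$ and $j$ {\em conflict} if their distance is less than $\beta\min\{\delta_i,\delta_j\}$.

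\paragraph{Shallow points.}
For $t=1,2,\dots$, select shallow points of $X_t$ as {\em centers} of level $t$. Continue until the total number of centers is at least the number of shallow points of $X_t$. Each new center must be at distance at least $\delta_t/2$ from all earlier centers. This is possible because an earlier center excludes at most one point of $X_t$.

For each center $x$ of level $t$, independently, take a centered Gaussian vector $W_x$ with covariance $\alpha^2\delta_t^2I/k$, conditioned on $|W_x|\le(1-\beta)\delta_t$. The conditioning event has probability at least $\frac12$. The position $x+W_x$ has depth in $[\beta\delta_t,203\delta_t]$. A conflict between levels $i\le j$ thus requires $\beta\delta_i\le204\delta_j$, so $j-i=O(1)$.

Fix a center $x$ of level $i$, and a level $j$ with $|i-j|=O(1)$. Rescale so that $\min\{\delta_i,\delta_j\}=1$. The vectors $x-x'$, over the centers $x'\ne x$ of level $j$, are $1$-separated and have norm at least $\frac12$. Before conditioning, $W_x-W_{x'}$ has covariance $s^2I/k$ with $2\alpha^2\le s^2=O(1)$. Conditioning multiplies each probability by at most $4$. By Lemma~\ref{lem:gauss}, the probabilities of all conflicts involving $x$ sum to $O(e^{-ck})$.

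The local lemma~\cite{AS} implies that finitely many events can all be avoided if, for each of them, its probability and those of its neighbors in a dependency graph sum to at most $\frac14$. Here two conflicts are neighbors only if they share a center. So any finite set of conflicts can be avoided. Each $W_x$ ranges over a compact ball, and avoiding a conflict is a closed condition. By compactness, some choice avoids all conflicts. Fix such a choice.

\paragraph{Deep points.}
For a deep $x\in X_t$, let $U_x$ be the ball of radius $100\delta_t$ about $x$. All its points have depth greater than $\delta_t$. Let $h\ge202\delta_t$ be the depth of $x$. Suppose a perturbed center of level $i$ conflicts with a point of $U_x$, regarded as a position of level $t$. It then lies within $101\delta_t\le h/2$ of $x$, so its depth is in $[h/2,3h/2]$. This leaves only $O(1)$ possible values of $i$.

For each such $i$, the corresponding unperturbed centers are $\delta_i$-separated and lie within $101\delta_t+\delta_i$ of $x$. By~\eqref{eq:count}, the fraction of $U_x$ that they exclude is at most
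$$50\Big(\frac{101\delta_t+1.7\delta_i}{0.7\delta_i}\cdot\frac{\beta\min\{\delta_i,\delta_t\}}{100\delta_t}\Big)^k\le50\Big(\frac{102.7\beta}{70}\Big)^k\le50\cdot0.994^k .$$
So all perturbed centers together exclude less than half of $U_x$.

Let $n_t$ be the number of deep points of $X_t$. Let $\nu_t$ be the sum of the uniform probability measures on their balls $U_x$. By~\eqref{eq:count} again, any ball of radius $\beta\delta_t$ has $\nu_t$-measure at most $50\cdot0.994^k<\frac12$.

For $t=1,2,\dots$, add {\em extra} positions of level $t$ in these balls, until there are at least $n_t$ extra positions in total. While there are fewer, they exclude measure less than $n_t/2$, and so do the perturbed centers. A position with no conflict therefore always exists.

Let $Q_t$ consist of the perturbed centers and the extra positions of level at most $t$. It is $\beta\delta_t$-dispersed and has at least $N_t$ points, as required. \qed

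\subsection{Proof for Theorem~\ref{thm:cube}}

Translate the cube to $P=[-\frac12,\frac12]^k$. For completeness we first prove the lower bound. Two points on a main diagonal give $\Disp(2;P)\ge d:=\sqrt k/(1+2\sqrt k)$. In a sequence with ratio $\sigma$, the first two points have depths at least $1/(2\sigma)$ and $d/\sigma$. Their distance is therefore at most $\sqrt k\,(1-1/(2\sigma)-d/\sigma)$, and it must be at least $d/\sigma$. Rearranging gives $\sigma\ge1+1/(4\sqrt k+2)$.

For the upper bound we may assume that $k$ is large. Put
$$\lambda=1+1/\sqrt k,\qquad M=\lceil\log_\lambda12\rceil=O(\sqrt k).$$
Let $k'$ be the largest power of $2$ that is at most $k$. Rows of a Hadamard matrix of order $k'$ give orthonormal vectors $e_1,\dots,e_{2M}\in\mathbb R^k$ whose entries are $0$ or $\pm1/\sqrt{k'}$. Set
$$\tau=\sqrt{\tfrac12\ln(16M)},\qquad b=2\tau+1,\qquad\beta=1-2b/\sqrt{k'}>0 .$$

Let $X_t$ be a $\delta_t$-dispersed set of size $N_t$. Reflect the whole set in each coordinate independently with probability $\frac12$. By Hoeffding's inequality, each reflected point $x$ satisfies
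$$\Pr[|\langle x,e_i\rangle|>\tau]\le2e^{-2\tau^2}=\frac1{8M}.$$
So there is a $\delta_t$-dispersed set $Y_t$ with $|Y_t|\ge\frac34N_t$, such that $|\langle y,e_i\rangle|\le\tau$ for all $y\in Y_t$ and all $i$. With $j=t\bmod M$, define
$$Z_t=(\beta Y_t+be_{2j+1})\cup(\beta Y_t+be_{2j+2}).$$
Every coordinate of a point of $Z_t$ has absolute value at most $\beta(\frac12-\delta_t)+b/\sqrt{k'}=\frac12-\beta\delta_t$. Two points translated along different vectors $e_i$ and $e_{i'}$, of any levels, differ by at least $b-2\tau=1$ in the direction $e_i$. Hence $Z_t$ is $\beta\delta_t$-dispersed and has at least $\frac32N_t$ points. It is also at distance at least $1$ from $Z_s$ whenever $t-M<s<t$.

Next, we have $6^kN_{t-M}\le N_t$. Indeed, $\delta_{t-M}\ge12\delta_t$, so the open balls of radius $6\delta_t$ about $X_{t-M}$ are disjoint and consist of points of depth at least $\delta_t$. By the maximality of $X_t$, they are covered by the $N_t$ balls of radius $\delta_t$ about $X_t$.

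We now build $\beta\delta_t$-dispersed sets $Q_t$ with $|Q_t|=N_t$ and $Q_{t-1}\subseteq Q_t\subseteq Q_{t-1}\cup Z_t$, starting from $Q_t=\emptyset$ for $t\le0$. A point of $Q_{t-1}$ at distance less than $\beta\delta_t$ from $Z_t$ must belong to $Q_{t-M}$. It excludes at most $3^k$ points of $Z_t$. So at least
$$\tfrac32N_t-3^kN_{t-M}\ge N_t$$
points of $Z_t$ remain available, and we add as many as are needed. By Claim~\ref{clm:levels}, $\sigma^*(P)\le\lambda/\beta=1+O(\sqrt{(\log k)/k})$. \qed

\end{document}
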